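\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\HH}{\mathcal{H}^1}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title[CONTINUUM DISSOLUTION]{POINT SPECTRUM OF MANY-ELECTRON DIRAC OPERATORS: FROM SPECTRAL TRACES TO CONTINUUM DISSOLUTION}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 81Q10; Secondary 35Q40, 81V45}
\keywords{Dirac--Coulomb operator, Brown--Ravenhall effect, embedded eigenvalues, spectral derivative, Fermi golden rule, spacetime estimates}

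\begin{abstract}
Let
$$H_\gamma=\sum_{j=1}^N\Big(\alpha_j\cdot D_j+\beta_j-\frac{Z}{|x_j|}\Big)+\gamma\sum_{i<j}\frac1{|x_i-x_j|},\qquad 0<Z<\frac{\sqrt3}2,$$
be the Dirac--Coulomb operator of $N\ge2$ electrons. Brown and Ravenhall predicted in 1951 that the bound states of $H_0$ dissolve into the continuum when the interaction is switched on. We prove that they do. If $I\subset(N-2,\infty)$ is compact and contains no threshold, then for all sufficiently small $\gamma\neq0$ there is no bound state of finite potential energy with energy in $I$. The bound on $|\gamma|$ is not explicit.

The proof treats the spectral derivative as a trace on the energy surface. Two facts about this trace are established:
\begin{itemize}
\item For every eigenfunction $\Psi_0$ of two non-interacting electrons, the trace of $|x_1-x_2|^{-1}\Psi_0$ is not zero.
\item A global spacetime estimate forces such a trace to vanish if bound states survive as $\gamma\to0$.
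\end{itemize}
\end{abstract}
\maketitle

\section{\textbf{INTRODUCTION}}

Relativistic atomic physics and quantum chemistry start from the Dirac--Coulomb operator, which adds the Coulomb repulsion to one Dirac operator for each electron. Brown and Ravenhall \cite{BR} argued that this operator cannot describe an atom. One electron may rise into the positive continuum while another sinks into the negative one, at no cost in energy. Every level of the non-interacting atom is therefore embedded in the continuous spectrum, and it should disappear as soon as the repulsion is switched on. This effect is called \emph{continuum dissolution} \cite{Su}. It is the standard reason for inserting spectral projections into the operator. The mathematical question of the point spectrum is one of the open problems collected by Derezi\'nski \cite{De}.

We prove continuum dissolution for any number $N\geq2$ of electrons. With the mass and the speed of light equal to $1$, the operator is
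\begin{equation}\label{H}
H_\gamma=H_0+\gamma W,\qquad H_0=\sum_{j=1}^Nh_j,\qquad W=\sum_{i<j}W_{ij},\qquad W_{ij}=\frac1{|x_i-x_j|},
\end{equation}
where $h_j$ is the operator
$$h=\alpha\cdot D+\beta-\frac Z{|x|},\qquad D=\frac1i\nabla_x,\quad x\in\RR^3,$$
acting on the $j$th electron, and $\alpha_1,\alpha_2,\alpha_3,\beta$ are the standard Dirac matrices. Throughout, $0<Z<\sqrt3/2$, which covers the atomic numbers up to $118$.

The paper has the following aims.
\begin{itemize}
\item Show that the Fermi golden rule amplitude for decay into one positive and one negative energy electron is non-zero, for every $Z$ and every eigenfunction of two non-interacting electrons (Theorem \ref{golden}).
\item Obtain a global spacetime estimate for the interaction of an outgoing pair with the rest of the atom (Section \ref{secST}).
\item Deduce that for small $\gamma\ne0$ there are no bound states in any given compact set of non-threshold energies above $N-2$ (Theorem \ref{main}). The condition on the energy says that the total binding energy is less than twice the rest energy of an electron.
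\item For $N=2$, give versions of this result for self-adjoint realizations of $H_\gamma$, one of which holds for all realizations (Theorem \ref{two}).
\end{itemize}

The method comes from the work of Ben-Artzi and Umeda \cite{BU} on first-order systems. They write the derivative of the spectral family as a trace on the slowness surface. Bounds on this trace turn by duality into spacetime estimates, and an embedded eigenvalue forces a trace to vanish. Their theorems do not apply to \eqref{H}, whose symbol is neither strongly propagative nor isotropic and whose potential does not decay in all directions. We keep their scheme and replace plane waves by Coulomb waves. The slowness surface becomes the line $\lambda+\mu=E$ in the plane of one-electron energies. The main new step is to continue the trace analytically along this line, from $\mu<-1$ into the gap. We find a singularity where $-\mu$ reaches an eigenvalue of $h$, so the trace cannot be zero.

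The result has three limitations. The bound on $|\gamma|$ comes from a compactness argument, so we do not decide whether there are eigenvalues at the physical value $\gamma\approx1/137$. Theorem \ref{main} does not cover thresholds or, when $N\ge5$, levels below or at $N-2$. Finally, we do not prove essential self-adjointness of $H_\gamma$; the results are formulated so as not to depend on it.

There is little rigorous work on \eqref{H}. For $N=2$, Okaji, Kalf and Yamada \cite{OKY} state essential self-adjointness and absence of eigenvalues. Deckert and Oelker \cite{DO} report a gap in the self-adjointness proof of that paper, and construct a distinguished extension when the external field is bounded. We use neither paper. We know of no complete proof that even one level dissolves, and of no such result for $N\geq3$. Numerical evidence is given in \cite{PBK}.

For Schr\"odinger operators, the removal of embedded eigenvalues by the golden rule is due to Simon \cite{Si} and to Agmon, Herbst and Skibsted \cite{AHS}. These theories need a relatively bounded perturbation, and they take the positivity of the golden rule width as a hypothesis. Here $W$ is not $H_0$-bounded, and the positivity has to be proved. We borrow the dilation proof of the virial theorem from \cite{Al,We1}, the use of the dilation commutator from Mourre \cite{Mo}, and the criterion of finite potential energy from \cite{Ne,DO}.

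\section{\textbf{THE UNPERTURBED OPERATORS -- ONE AND $N$ ELECTRONS}}

\subsection{\textbf{ONE ELECTRON}}\label{one}

Let $\hh=L^2(\RR^3,\CC^4)$, and write $\HH$ for the Sobolev space of order one. The following facts are classical \cite[Chapters 4 and 7]{Th}. For every $m\geq0$ the operator $\alpha\cdot D+m\beta-Z/|x|$ is essentially self-adjoint on $C_0^\infty(\RR^3\setminus\{0\})$ and self-adjoint on $\HH$. The spectrum of $h$ consists of the continuum $|\lambda|\ge1$ and of eigenvalues
$$\tfrac12<\sqrt{1-Z^2}=e_1\le e_2\le\cdots<1,\qquad e_i\to1,$$
listed with multiplicity.

The partial waves are labelled by $\kappa\in\mathbb Z\setminus\{0\}$ and a half-integer $\nu$ with $|\nu|\le|\kappa|-\frac12$. With the spherical spinors $\Omega_{\kappa\nu}$, a radial function $y=(G,F)$ defines
$$[y]_{\kappa\nu}(x)=\frac1r\binom{G(r)\,\Omega_{\kappa\nu}}{iF(r)\,\Omega_{-\kappa\nu}},\qquad r=|x|.$$
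The equation $h[y]_{\kappa\nu}=\lambda[y]_{\kappa\nu}$ reads
\begin{equation}\label{ode}
y'=\Big(\frac Ar+B\Big)y,\qquad
A=\begin{pmatrix}-\kappa&Z\\-Z&\kappa\end{pmatrix},\qquad
B=\begin{pmatrix}0&1+\lambda\\1-\lambda&0\end{pmatrix}.
\end{equation}
Here $A^2=s_\kappa^2$ and $B^2=q(\lambda)^2$, where
$$s_\kappa=\sqrt{\kappa^2-Z^2},\qquad q(\lambda)=\sqrt{1-\lambda^2},\quad \operatorname{Re}q\geq0.$$
The number $|\kappa|-s_\kappa$ lies in $(0,\frac12)$ and decreases strictly with $|\kappa|$. Let $y_\kappa(r;\lambda)$ be the regular solution, which behaves at $0$ like $r^{s_\kappa}$ times a fixed real vector. It is entire in $\lambda$ and real for real $\lambda$.

The radial eigenfunctions with eigenvalue $e$ have the form
\begin{equation}\label{bound}
y(r)=r^{s_\kappa}\exp(-qr)\sum_{i=0}^nc_ir^i,\qquad q=q(e),\qquad s_\kappa+n=\frac{Ze}q .
\end{equation}
The vector $c_n$ is a non-zero multiple of $(1+e,-q)$, and $n=0$ occurs only for $\kappa<0$. The last relation in \eqref{bound} shows that $e$ determines $|\kappa|$.

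\begin{claim}\label{growth}
Fix $\kappa$, and let $y=y_\kappa$, $s=s_\kappa$.
\begin{enumerate}
\item If $\lambda_0\in\RR$ and $\eps>0$, then $|y(r;\lambda)|\le Cr^s\exp((\operatorname{Re}q(\lambda_0)+\eps)r)$ for complex $\lambda$ near $\lambda_0$.
\item On a compact subset of $\RR\setminus[-1,1]$ we have $|\partial_\lambda^py|\le C_pr^s(1+r)^{p+C}$, with $C$ independent of $p$.
\item If $\lambda_0\in(-1,1)$, then, uniformly for complex $\lambda$ near $\lambda_0$,
$$\exp(-qr)\,r^{Z\lambda/q}\,y(r;\lambda)\to c(\lambda)\,(1+\lambda,q),\qquad r\to\infty,\quad q=q(\lambda).$$
Moreover $c(\lambda_0)\ne0$ unless $\lambda_0$ is an eigenvalue of $h$.
\end{enumerate}
\end{claim}

\begin{proof}
Part (1) follows from Gronwall's inequality, since $A/r\to0$ and $B$ has the eigenvalues $\pm q$. Near the compact set in (2), $B$ is uniformly diagonalizable and $\operatorname{Re}q\le C|\operatorname{Im}\lambda|$. Hence $|y|\le Cr^s(1+r)^C\exp(C|\operatorname{Im}\lambda|r)$, and Cauchy's estimate on discs of radius $c/(1+r)$ gives (2).

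Part (3) is Levinson's theorem \cite{Ea}. Indeed, $(1+\lambda,q)$ is the eigenvector of $B$ for $q$, and the corresponding diagonal entry of $A$ is $\operatorname{tr}(AB)/2q=-Z\lambda/q$. If $c(\lambda_0)=0$, then $y$ is the decaying solution and gives an eigenfunction.
\end{proof}

Since $\Omega_{-\kappa\nu}=-(\sigma\cdot x/r)\,\Omega_{\kappa\nu}$, where $\sigma$ denotes the Pauli matrices, we have for real $y,y'$
\begin{equation}\label{density}
[y]_{\kappa\nu}^*\,[y']_{\kappa'\nu'}=r^{-2}\,(y\cdot y')\;\Omega_{\kappa\nu}^*\Omega_{\kappa'\nu'} .
\end{equation}
We shall use the following selection rule for the spherical harmonics $Y_{LM}$.

\begin{claim}\label{select}
Let $L\ge1$, $\kappa=\kappa_0+L\sgn\kappa_0$ and $|\kappa'|=|\kappa_0|$. Then $\int_{S^2}\Omega_{\kappa\nu}^*Y_{L'M}\Omega_{\kappa'\nu'}$ vanishes if $L'<L$. For $L'=L$ it is non-zero exactly when $\kappa'=\kappa_0$ and $\nu=\nu'+M$.
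\end{claim}

\begin{proof}
The triangle rule excludes $L'<L$, and parity excludes $L'=L$, $\kappa'=-\kappa_0$. In the remaining case the angular momenta add up to their largest possible value, so all Clebsch--Gordan coefficients with $\nu=\nu'+M$ are non-zero. By the Wigner--Eckart theorem it suffices to find one non-zero integral. By the formula for $\Omega_{-\kappa\nu}$ we may take $\kappa_0<0$. The highest weight spinor is then a multiple of $(Y_{ll},0)$, with $l=|\kappa_0|-1$, and $Y_{LL}Y_{ll}$ is a non-zero multiple of $Y_{l+L,l+L}$.
\end{proof}

\subsection{\textbf{$N$ ELECTRONS}}

The operators $h_1,\dots,h_N$ commute on $\hh^{\otimes N}$, and the intersection of their domains is $\HH$. On antisymmetric functions, the eigenvalues of $H_0$ are the \emph{levels} $e_{i_1}+\dots+e_{i_N}$, $i_1<\dots<i_N$. The \emph{thresholds} form the closed countable set
$$\TT=\{e_{i_1}+\dots+e_{i_p}+N-p:\ 0\le p<N,\ i_1<\dots<i_p\}.$$
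The lowest threshold is the ionization energy $e_1+\dots+e_{N-1}+1$. The ground state level lies strictly below it.

\section{\textbf{BOUND STATES AND BASIC NOTATION}}

Scalar products are antilinear in the first argument. Let $\mathcal C\subset\RR^{3N}$ be the union of the subspaces $\{x_j=0\}$ and $\{x_i=x_j\}$, and let $d$ be the distance to $\mathcal C$. We understand $H_\gamma\Psi$ as a distribution on $\RR^{3N}\setminus\mathcal C$.

\begin{defn}\label{defbound}
A function $\Psi\in L^2$ is {\upshape admissible} if $H_\gamma\Psi\in L^2$ and $d^{-1/2}\Psi\in L^2$. A {\upshape bound state} with energy $E$ is a non-zero antisymmetric admissible solution of $H_\gamma\Psi=E\Psi$.
\end{defn}

The condition $d^{-1/2}\Psi\in L^2$ says that each Coulomb term has a finite expectation value. By Hardy's inequality it holds in $\HH$, and $H_\gamma:\HH\to L^2$ is bounded. Since $\mathcal C$ has codimension three, $C_0^\infty(\RR^{3N}\setminus\mathcal C)$ is dense in $\HH$. Thus every $L^2$ solution of $H_\gamma\Psi=E\Psi$ satisfies
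\begin{equation}\label{weak}
((H_\gamma-E)\Phi,\Psi)=0,\qquad\Phi\in\HH.
\end{equation}

\begin{lem}\label{green}
If $\Phi,\Psi$ are admissible, then $(H_\gamma\Phi,\Psi)=(\Phi,H_\gamma\Psi)$. The same holds for functions with values in an auxiliary Hilbert space.
\end{lem}

\begin{proof}
Let $\chi_\eps=\chi(d/\eps)$, where $\chi$ is smooth, vanishes on $[0,1]$ and equals $1$ on $[2,\infty)$. The potential is bounded on the support of $\chi_\eps$. Hence $\chi_\eps\Phi$ and $\chi_\eps\Psi$ lie in the maximal domain of $\sum\alpha_j\cdot D_j$, on which this operator is symmetric by the Fourier transform. So the identity holds for these two functions. The terms containing $\nabla\chi_\eps$ are bounded by $C\int_{d\le2\eps}d^{-1}|\Phi||\Psi|$, which tends to $0$.
\end{proof}

\begin{lem}\label{virial}
A bound state with energy $E$ satisfies $E\|\Psi\|^2=\sum_j(\Psi,\beta_j\Psi)$.
\end{lem}

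\begin{proof}
Put $\mathcal B=\sum\beta_j$ and $\Psi_a(X)=\Psi(aX)$. The operator $H_\gamma-\mathcal B$ is homogeneous under dilations, so $(H_\gamma-\mathcal B)\Psi_a=a(E-\mathcal B)\Psi_a$ and $\Psi_a$ is admissible. Lemma \ref{green} gives $(1-a)((E-\mathcal B)\Psi,\Psi_a)=0$. Divide by $1-a$ and let $a\to1$.
\end{proof}

The same proof works for one electron of mass $m\geq0$:
\begin{equation}\label{virial1}
(\alpha\cdot D+m\beta-Z/|x|)\phi=\lambda\phi,\ \ \phi\in\HH\quad\Longrightarrow\quad\lambda\|\phi\|^2=m(\phi,\beta\phi).
\end{equation}

We shall need to integrate out the first $p$ electrons, where $p=1$ or $2$. Write
\begin{equation}\label{split}
H_\gamma=H_0^{(p)}+H'+\gamma W'.
\end{equation}
Here $H_0^{(p)}=\sum_{j\le p}h_j$, the operator $H'$ is \eqref{H} for the last $N-p$ electrons, and $W'$ is the sum of the $W_{ij}$ with $i\le p$, $i<j$. If $N=p$, then $H'=0$.

\begin{lem}\label{partial}
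Let $\mathcal K$ be a Hilbert space and let $J:\mathcal K\to\HH(\RR^{3p})$ be bounded. Regard $J$ as a map from $\mathcal K\otimes\hh^{\otimes(N-p)}$ to $\hh^{\otimes N}$. If $\Psi$ is a bound state with energy $E$, then $J^*\Psi$ is admissible for $H'$, and
$$(H'-E)J^*\Psi=-(H_0^{(p)}J)^*\Psi-\gamma(W'J)^*\Psi .$$
\end{lem}

\begin{proof}
The operator $W'J$ is bounded, by Hardy's inequality in $x_1,\dots,x_p$. The equation is \eqref{weak} with $\Phi=J\theta$, for test functions $\theta$. The distance to the collision set of the last $N-p$ electrons is at least $d$, and multiplication by a function of it commutes with $J^*$. This gives the integrability condition.
\end{proof}

\section{\textbf{SPECTRAL STRUCTURE OF THE UNPERTURBED OPERATORS}}

\subsection{\textbf{THE SPECTRAL DERIVATIVE}}

Let $P(\cdot)$ be the spectral measure of $h$, and put $u_\lambda=[y_\kappa(\cdot;\lambda)]_{\kappa\nu}$. On $|\lambda|>1$ the measure is absolutely continuous. There are continuous functions $\rho_\kappa>0$ such that, for $\phi$ of compact support,
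$$\frac d{d\lambda}(\phi,P(-\infty,\lambda)\phi)=\sum_{\kappa,\nu}\rho_\kappa(\lambda)\,|(u_\lambda,\phi)|^2 ;$$
see \cite{We2}. By a \emph{wave packet} we mean a function
\begin{equation}\label{packet}
u=\int\chi(\lambda)u_\lambda\,d\lambda,\qquad\chi\in C_0^\infty(\RR\setminus[-1,1]),
\end{equation}
in a fixed partial wave. It belongs to $\HH$ and has the bounded spectral density $|\chi|^2/\rho_\kappa$. The group $\exp(-ith)$ multiplies $\chi$ by $\exp(-it\lambda)$.

Let $w_\mu$ denote the regular solutions in a second partial wave $(\kappa',\nu')$. The states with $\lambda>1$, $\mu<-1$ in these two waves contribute to the spectral derivative of $h_1+h_2$ at $E>0$ the trace
$$\int_{E+1}^\infty\rho_\kappa(\lambda)\rho_{\kappa'}(E-\lambda)\,|(u_\lambda\otimes w_{E-\lambda},\Phi)|^2\,d\lambda .$$
For $\Phi=W_{12}\Psi_0$ this is the golden rule width of the state $\Psi_0$ in the given channel, up to a constant factor. We now show that it is positive in some channel.

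\subsection{\textbf{THE TRACE DOES NOT VANISH}}

We start with a one-electron integral.

\begin{lem}\label{multipole}
Let $y_a$ be a radial eigenfunction with index $\kappa_a$, and let $\lambda>1$. There is $L\ge1$ such that, for $\kappa=\kappa_a+L\sgn\kappa_a$,
$$M_L=\int_0^\infty r^L\,y_\kappa(r;\lambda)\cdot y_a(r)\,dr\ne0 .$$
\end{lem}

\begin{proof}
Write $y_a$ as in \eqref{bound}, with eigenvalue $e$ and $q=q(e)$. Let $s=s_\kappa$, and let $A,B$ be the matrices \eqref{ode} for $\kappa,\lambda$. For $t,z>0$ define
$$m(t;z)=\int_0^\infty r^{t-1}\exp(-zr)\,y_\kappa(r;\lambda)\,dr .$$
Then $M_L=\sum_{i=0}^nc_i\cdot m(t_0+i;q)$, where
$$t_0=L+s_{\kappa_a}+1=s+1-\vartheta,\qquad\vartheta=(|\kappa_a|-s_{\kappa_a})-(|\kappa|-s)\in(0,\tfrac12).$$
Integration by parts in \eqref{ode} gives
\begin{equation}\label{rec}
m(t+1;z)=(z-B)^{-1}(t+A)\,m(t;z),\qquad(z-B)^{-1}=\frac{z+B}{z^2+\lambda^2-1}.
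\end{equation}

The range of $s+A$ is spanned by a real unit eigenvector $v$ of $A$ for the eigenvalue $s$. So $(s+A)m(s;z)=a(z)v$ with a real function $a$, and $m(s+1;z)=a(z)(z-B)^{-1}v$. Since $\partial_zm(s;z)=-m(s+1;z)$, the function $a$ solves a scalar homogeneous linear equation on $z>0$. It is not identically zero, because $y_\kappa\neq0$. Hence it has a fixed sign. By Fubini's theorem,
$$m(t_0;q)=\frac1{\Gamma(\vartheta)}\int_q^\infty(z-q)^{\vartheta-1}\,m(s+1;z)\,dz=C_L\,(v+b_LBv),$$
where $C_L\ne0$ and $0\le b_L\le1/q$.

Let $L\to\infty$ along a subsequence on which $b_L\to b\geq0$. With a suitable choice of sign, $v\to v_\infty$, where $v_\infty=(1,0)$ if $\kappa_a<0$ and $v_\infty=(0,1)$ if $\kappa_a>0$. For fixed $i$, the matrix $(t_0+i+A)/2L$ tends to the orthogonal projection onto $v_\infty$. Note that $v_\infty\cdot Bv_\infty=0$.

If $n=0$, then $\kappa_a<0$, and $M_L/C_L$ tends to a non-zero multiple of
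$$(1+e,-q)\cdot(v_\infty+bBv_\infty)=1+e+bq(\lambda-1)>0 .$$
If $n\ge1$, then \eqref{rec} shows that $(2L)^{-i}m(t_0+i;q)/C_L$ tends to a positive multiple of $(q+B)v_\infty$ for $1\le i\le n$. Thus $(2L)^{-n}M_L/C_L$ tends to a non-zero multiple of
$$(1+e,-q)\cdot(q+B)v_\infty=\begin{cases}q(\lambda+e),&\kappa_a<0,\\(1+e)(\lambda+e),&\kappa_a>0.\end{cases}$$
In all cases the limit is not zero.
\end{proof}

\begin{thm}\label{golden}
Let $\Psi_0\in\hh\otimes\hh$ be a non-zero finite linear combination of products of two eigenfunctions of $h$ whose eigenvalues add up to $E$. Then the partial waves of $u$ and $w$ can be chosen so that
$$\FF(\lambda)=(u_\lambda\otimes w_{E-\lambda},\,W_{12}\Psi_0)$$
does not vanish identically on $(E+1,\infty)$.
\end{thm}

\begin{proof}
\emph{Step 1: the partial waves.} Let $e_b$ be the largest eigenvalue that occurs in the second factor of $\Psi_0$. Put
$$e_a=E-e_b,\qquad q_b=q(e_b),\qquad\lambda_*=E+e_b>1 .$$
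The part of $\Psi_0$ whose second factor has energy $e_b$ is a sum $\sum\psi_{\kappa\nu}\otimes[y_{b,\kappa}]_{\kappa\nu}$. Here $\psi_{\kappa\nu}\in\ker(h-e_a)$, the $y_{b,\kappa}$ are radial eigenfunctions, and $|\kappa|$ is fixed.

Choose $\kappa_b$ such that some $\psi_{\kappa_b\nu}$ is non-zero, and let $\nu_b$ be the largest such $\nu$. Choose a partial wave $(\kappa_a,\nu_a)$ in which $\psi_{\kappa_b\nu_b}$ has a non-zero component, and let $y_a$ be the radial eigenfunction of that wave. Take $L$ from Lemma \ref{multipole}, with $\lambda=\lambda_*$. We put $u$ and $w$ in the partial waves
$$(\kappa_u,\nu_u)=(\kappa_a+L\sgn\kappa_a,\ \nu_a-L),\qquad(\kappa_w,\nu_w)=(\kappa_b+L\sgn\kappa_b,\ \nu_b+L).$$

\emph{Step 2: continuation into the gap.} Write $\mu=E-\lambda$. If $\lambda>\lambda_*$, then $\mu<-e_b$, so $\operatorname{Re}q(\mu)<q_b$, while $\operatorname{Re}q(\lambda)=0$. Every second factor of $\Psi_0$ decays at least at the exponential rate $q_b$. By Claim \ref{growth}(1), the integral defining $\FF$ converges and is real-analytic on $(\lambda_*,\infty)$. It therefore suffices to show that $\FF$ does not vanish identically to the right of $\lambda_*$.

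\emph{Step 3: the multipole expansion.} The terms of $\Psi_0$ whose second factor has energy below $e_b$ contribute a function holomorphic near $\lambda_*$. In the other terms we insert
$$W_{12}=\sum_{L',M}\frac{4\pi}{2L'+1}\,\frac{r_<^{L'}}{r_>^{L'+1}}\;\overline{Y_{L'M}(x_1/r_1)}\;Y_{L'M}(x_2/r_2),$$
where $r_<$ and $r_>$ are the smaller and the larger of $r_1,r_2$, and we use \eqref{density}. Only finitely many $L'$ survive the angular integrations. The radial factor $\varrho(r_1)$ of the first electron decays exponentially, uniformly for complex $\lambda$ near $\lambda_*$. Thus
$$\int_0^\infty\varrho(r_1)\frac{r_<^{L'}}{r_>^{L'+1}}\,dr_1=r_2^{-L'-1}\int_0^\infty r_1^{L'}\varrho(r_1)\,dr_1+O(\exp(-cr_2)),\qquad r_2\geq1.$$
The error term and the region $r_2<1$ again give functions holomorphic near $\lambda_*$. Up to such functions,
\begin{equation}\label{expand}
\FF(\lambda)=\sum_{L'\ge L}\ \sum_{\kappa=\pm\kappa_b}M_{L',\kappa}(\lambda)\int_1^\infty r^{-L'-1}\,y_{\kappa_w}(r;\mu)\cdot y_{b,\kappa}(r)\,dr ,
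\end{equation}
where the sum is finite and the $M_{L',\kappa}$ are holomorphic near $\lambda_*$.

We have used Claim \ref{select} to exclude $L'<L$. For $L'=L$ the claim allows only $\kappa=\kappa_b$. It also requires $M=\nu_b+L-\nu$ with $\nu\le\nu_b$ and $M\le L$, so that $\nu=\nu_b$ and $M=L$. Since $\overline{Y_{LL}}=\pm Y_{L,-L}$, the claim then selects the component $(\kappa_a,\nu_a)$ of $\psi_{\kappa_b\nu_b}$. Hence $M_{L,\kappa_b}(\lambda_*)$ is a non-zero multiple of the integral in Lemma \ref{multipole}, and
\begin{equation}\label{Mnonzero}
M_{L,\kappa_b}(\lambda_*)\ne0 .
\end{equation}

\emph{Step 4: the singularity at $\lambda_*$.} Write $y_{\kappa_w}=(G,F)$, $y_{b,\kappa}=(G_b,F_b)$ and $\omega_\pm=GF_b\pm FG_b$. Equation \eqref{ode} gives
$$(\mu-e_b)\,y_{\kappa_w}\cdot y_{b,\kappa}=\omega_-'+\frac{\kappa_w-\kappa}r\,\omega_+ .$$
We integrate by parts. Up to a holomorphic boundary term, $\mu-e_b$ times the integral in \eqref{expand} equals
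$$N_{L',\kappa}=\int_1^\infty r^{-L'-2}\big[(L'+1)\omega_-+(\kappa_w-\kappa)\omega_+\big]\,dr .$$

Use $\delta=q_b-q(\mu)$ as a holomorphic coordinate near $\mu=-e_b$. The interval to the right of $\lambda_*$ corresponds to $\delta>0$. By \eqref{bound} and Claim \ref{growth}(3),
$$N_{L',\kappa}(\delta)=\int_1^\infty\exp(-\delta r)\,r^{\tau(\delta)-L'-2}\,b_{L',\kappa}(r,\delta)\,dr,\qquad\tau(\delta)=\frac{Ze_b}{q_b}-\frac{Z\mu}{q(\mu)} .$$
The functions $b_{L',\kappa}$ are bounded, are holomorphic in a fixed disc around $\delta=0$, and converge uniformly there as $r\to\infty$. Also $\tau_0=\tau(0)=2Ze_b/q_b>1$.

Since $-e_b$ is not an eigenvalue of $h$, the leading coefficients of $y_{\kappa_w}$ and $y_{b,\kappa}$ at $\delta=0$ are non-zero multiples of $(1-e_b,q_b)$ and $(1+e_b,-q_b)$. For these two vectors $\omega_-=-2q_b$ and $\omega_+=2q_be_b$. So $b_{L,\kappa_b}(\infty,0)$ is a non-zero multiple of
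$$L+1-(\kappa_w-\kappa_b)e_b=L+1\mp Le_b>0 .$$

Now differentiate $L+1$ times in $\delta$ and let $\delta\downarrow0$. A derivative falling on $\exp(-\delta r)$ produces the factor $-r$, and any other derivative costs at most $C(1+\log r)$. The substitution $r=t/\delta$ gives
$$\delta^{\tau_0}\,\partial_\delta^{L+1}N_{L,\kappa_b}\to(-1)^{L+1}\Gamma(\tau_0)\,b_{L,\kappa_b}(\infty,0)\ne0 .$$
The lower derivatives of $N_{L,\kappa_b}$, and the derivatives of order at most $L+1$ of the $N_{L',\kappa}$ with $L'>L$, are $O(\delta^{1-\tau_0})$. By \eqref{expand} and \eqref{Mnonzero}, $\delta^{\tau_0}\partial_\delta^{L+1}[(\mu-e_b)\FF]$ has a non-zero limit. Thus $\FF\not\equiv0$.
\end{proof}

\subsection{\textbf{THE DIAGONAL PART OF $\beta$}}

Define a continuous function on $[-\infty,\infty]$ by
$$f(\lambda)=\lambda\quad(|\lambda|\le1),\qquad f(\lambda)=1/\lambda\quad(|\lambda|\ge1).$$
The next lemma says that $\beta$ acts like $f(h)$ on short spectral intervals, uniformly up to infinite energy.

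\begin{lem}\label{diag}
Let $\Delta(t,\eps)=[\sinh(t-\eps),\sinh(t+\eps)]$. Then
$$\eta(\eps)=\sup_{t\in\RR}\big\|P(\Delta(t,\eps))\,(\beta-f(h))\,P(\Delta(t,\eps))\big\|\to0,\qquad\eps\to0 .$$
\end{lem}

\begin{proof}
Let $\eps_n\to0$, and let $\phi_n$ be unit vectors in the range of $P(\Delta(t_n,\eps_n))$. We must show that $(\phi_n,(\beta-f(h))\phi_n)\to0$. We may assume that $\lambda_n=\sinh t_n\to\lambda_\infty\in[-\infty,\infty]$. If $|\lambda_\infty|<1$, then $\phi_n$ is an eigenfunction for large $n$, and the expression vanishes by \eqref{virial1}.

Let $|\lambda_\infty|\ge1$. Then $\|(h-\lambda_n)\phi_n\|=o(|\lambda_n|)$ and $(\phi_n,f(h)\phi_n)=\lambda_n^{-1}+o(1)$. The identity $h\beta+\beta h=2-2Z\beta/|x|$ gives
$$(\phi_n,\beta\phi_n)=\lambda_n^{-1}-Z\lambda_n^{-1}(\phi_n,\beta|x|^{-1}\phi_n)+o(1).$$
Put $\tilde\phi_n(x)=|\lambda_n|^{-3/2}\phi_n(x/|\lambda_n|)$. It remains to show that $\||x|^{-1/2}\tilde\phi_n\|\to0$. We have
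$$\big(\alpha\cdot D+|\lambda_n|^{-1}\beta-Z/|x|-\sgn\lambda_n\big)\tilde\phi_n\to0,$$
so $\tilde\phi_n$ is bounded in $\HH$. A weak limit point $\phi$ solves the equation in \eqref{virial1} with $\lambda=\pm1$ and $m=1/|\lambda_\infty|\le1$. If $m<1$, then \eqref{virial1} gives $\phi=0$. If $m=1$, it gives $\beta\phi=\pm\phi$, and so $\alpha\cdot D\phi=Z\phi/|x|$. The two sides lie in opposite eigenspaces of $\beta$, and again $\phi=0$. Since $|x|^{-1/2}:\HH\to\hh$ is compact, the proof is complete.
\end{proof}

\section{\textbf{GLOBAL SPACETIME ESTIMATES}}\label{secST}

Let $u,w$ be wave packets \eqref{packet}, and put
$$u(t)=\exp(-ith)u,\qquad w(t)=\exp(-ith)w,\qquad\Phi(t)=u(t)\otimes w(t).$$
Take $W'$ from \eqref{split} with $p=2$. For $\Psi\in\hh^{\otimes N}$ define $S(t)\Psi\in\hh^{\otimes(N-2)}$ by
$$(\theta,S(t)\Psi)=(W'(\Phi(t)\otimes\theta),\Psi),\qquad\theta\in\hh^{\otimes(N-2)},$$
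where $\hh^{\otimes0}=\CC$. By Hardy's inequality, $S(t)$ is bounded and continuous in $t$.

\begin{prop}\label{spacetime}
There is $C$, depending only on $u,w,N,Z$, such that
$$\int_{|t|\ge T}\|S(t)\Psi\|\,dt\le CT^{-1/3}\|\Psi\|,\qquad T\ge1 .$$
\end{prop}

\begin{proof}
We argue by duality, as in \cite{BU}. Let $\theta(t)$ be measurable, with $\|\theta(t)\|\le1$, and supported in $T\le|t|\le2T$. Put $\Xi=\int\Phi(t)\otimes\theta(t)\,dt$. It suffices to prove $\|W'\Xi\|\le CT^{-1/3}$ and to sum over dyadic values of $T$. We treat $W_{1j}$, $j\geq2$. For $W_{2j}$, exchange $u$ and $w$.

The spectral density of $u\otimes w$ with respect to $h_1+h_2$ is a convolution of two bounded integrable densities, so it is bounded. The spectral theorem and Plancherel's theorem give $\|\Xi\|^2\le C\int\|\theta(t)\|^2dt\le CT$. The same applies with $hu$ in place of $u$. Hence
\begin{equation}\label{Xi}
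\|\Xi\|+\|\nabla_{x_1}\Xi\|\le CT^{1/2}.
\end{equation}

Let $R=2T^{9/10}$. Integration by parts in $\lambda$ and Claim \ref{growth}(2) give
$$|u(t)(x)|\le C_p|t|^{-p}\,r^{s_\kappa-1}(1+r)^{p+C}.$$
Since $s_\kappa>\frac12$, a large $p$ yields
$$\int_{|x|\le R}|x-a|^{-2}|u(t)(x)|^2dx\le CT^{-4},\qquad a\in\RR^3,\quad T\le|t|\le2T .$$
So the region $|x_1|\le R$ contributes at most $CT^{-1}$ to $\|W_{1j}\Xi\|$.

For $r\ge R$ and any $a\in\RR^3$,
$$\int_{S^2}\frac{d\omega}{|r\omega-a|^2}=\frac{2\pi}{r|a|}\log\frac{r+|a|}{|r-|a||}\le\frac C{R^2}\Big(\log R+\log_+\frac1{|r-|a||}\Big).$$
If $\phi=[y]_{\kappa\nu}$ lies in a fixed partial wave, its angular factors are bounded and $\sup|y|\le C\|\phi\|_{\HH}$. Therefore
$$\int_{|x|\ge R}|x-a|^{-2}|\phi|^2dx\le CR^{-2}\log R\;\|\phi\|_{\HH}^2 .$$
Apply this to $\Xi$ as a function of $x_1$, with the other variables frozen and $a=x_j$. By \eqref{Xi}, the region $|x_1|\ge R$ contributes at most $CR^{-1}(\log R)^{1/2}T^{1/2}\le CT^{-1/3}$.
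\end{proof}

\section{\textbf{THE PERTURBED OPERATORS}}

\subsection{\textbf{COMPACTNESS OF BOUND STATES}}

Since $W$ is not $H_0$-bounded, it is not obvious that bound states of $H_\gamma$ are close to those of $H_0$ for small $\gamma$. We first transfer Lemma \ref{diag} to bound states.

\begin{lem}\label{transfer}
For every $\eps>0$ there is $C_\eps$ such that all normalized bound states of $H_\gamma$ satisfy
$$|(\Psi,(\beta_j-f(h_j))\Psi)|\le3\eta(\eps)+C_\eps|\gamma|,\qquad1\le j\le N .$$
\end{lem}

\begin{proof}
By antisymmetry it suffices to treat the first electron. For $k\in\mathbb Z$ let $\Delta_k=[\sinh k\eps,\sinh(k+1)\eps)$, $P_k=P(\Delta_k)$ and $\ell_k=\cosh k\eps$. Since $\beta$ preserves the domain $\HH$ of $h$,
$$\|P_k\beta P_l\|\le C_\eps\min(\ell_k/\ell_l,\ell_l/\ell_k).$$
If $|k-l|\ge2$, the distance between $\Delta_k$ and $\Delta_l$ is at least $c_\eps\max(\ell_k,\ell_l)$. For such $k,l$ put
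$$Q_{kl}=\pm\int_0^\infty\exp(\mp th)\,P_k\beta P_l\,\exp(\pm th)\,dt,\qquad\pm=\sgn(k-l).$$
Then $[h,Q_{kl}]=P_k\beta P_l$, and the norms of $(h+i)Q_{kl}$ and $(h+i)Q_{kl}^*$ are at most $C_\eps\exp(-\eps\,||k|-|l||)$.

Let $\Pi=\sum_{|k|\le K}P_k$, and let $Q$ be the sum of the $Q_{kl}$ with $|k|,|l|\le K$. By Schur's test, $\|(h+i)Q\|+\|(h+i)Q^*\|\le C_\eps$, uniformly in $K$. Moreover
\begin{equation}\label{comm}
\Pi(\beta-f(h))\Pi=[h,Q]+\sum_{\substack{|k-l|\le1\\|k|,|l|\le K}}P_k(\beta-f(h))P_l,
\end{equation}
and the last sum has norm at most $3\eta(\eps)$.

Apply Lemma \ref{partial} with $p=1$ and $J=\Pi$. The function $\Theta=\Pi\Psi$ is admissible for $H'$, and
$$(H'-E)\Theta=-h_1\Theta-\gamma(W'\Pi)^*\Psi .$$
The operator $Q=\Pi Q\Pi$ acts on the first electron and commutes with $H'$. So Lemma \ref{green} gives $((H'-E)\Theta,Q\Theta)=(\Theta,Q(H'-E)\Theta)$. Together with Hardy's inequality, this yields
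$$|(\Psi,[h_1,Q]\Psi)|\le|\gamma|\,(\|W'Q\|+\|W'Q^*\|)\le C_\eps|\gamma| .$$
Insert this in \eqref{comm} and let $K\to\infty$.
\end{proof}

\begin{prop}\label{compact}
Let $\Psi_n$ be normalized bound states of $H_{\gamma_n}$ with energies $E_n$. Assume that $\gamma_n\to0$ and $E_n\to E\in(N-2,\infty)\setminus\TT$. Then a subsequence converges in norm to a finite linear combination of products of eigenfunctions of $h$ with total energy $E$.
\end{prop}

\begin{proof}
Let $\mm_n$ be the joint spectral measure of $(h_1,\dots,h_N)$ in the state $\Psi_n$. It is a probability measure on the compact space $\Sigma^N$, where $\Sigma$ is the spectrum of $h$ together with $\pm\infty$. We may assume that $\mm_n\to\mm$ weakly.

Take $\Phi=(H_0-E_n)(1+\sum h_j^2)^{-1}\Psi_n$ in \eqref{weak}. These functions are bounded in $\HH$, so
$$\int\frac{(\sum\lambda_j-E_n)^2}{1+\sum\lambda_j^2}\,d\mm_n\le C|\gamma_n| .$$
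The integrand stays away from zero near a finite point with $\sum\lambda_j\ne E$, and near a point with exactly one infinite coordinate. So at each point of the support of $\mm$, either all $\lambda_j$ are finite and $\sum\lambda_j=E$, or at least two of them are infinite. Lemmas \ref{virial} and \ref{transfer} give
\begin{equation}\label{limitvirial}
\int\sum_jf(\lambda_j)\,d\mm=E .
\end{equation}

We claim that $\sum f(\lambda_j)\le E$ on the support, with equality only if all $\lambda_j$ lie in $(0,1]$. If two of the $\lambda_j$ are infinite, or two are negative, then $\sum f(\lambda_j)\le N-2<E$. Otherwise $E-\sum f(\lambda_j)=\sum g(\lambda_j)$, where $g(\lambda)=\lambda-f(\lambda)$ is odd, vanishes on $[-1,1]$ and is positive for $\lambda>1$. This proves the claim when no $\lambda_j$ is negative.

Suppose finally that exactly one is negative, say $\lambda_1=-a\le-1$. Then
$$\sum_{j\ge2}(\lambda_j-1)_+\ge E+a-(N-1)>a-1 .$$
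The function $x\mapsto g(1+x)$ is concave and strictly increasing on $x\ge0$ and vanishes at $0$, so it is subadditive. Hence $\sum_{j\ge2}g(\lambda_j)>g(a)=-g(\lambda_1)$. The claim follows.

By \eqref{limitvirial} and continuity, all $\lambda_j$ lie in $(0,1]$ on the support of $\mm$. Consider the points where some eigenvalue occurs more often than its multiplicity. They form an open subset of $\Sigma^N$, which is null for every $\mm_n$ by antisymmetry, and hence for $\mm$. So a point of the support with a coordinate equal to $1$ would give $E\in\TT$. The support therefore consists of tuples of eigenvalues with sum $E$. These are isolated points of $\Sigma^N$, so they are finite in number, and their total $\mm_n$-measure tends to $1$. The corresponding joint spectral projection has finite rank, and the proposition follows.
\end{proof}

\subsection{\textbf{VANISHING OF THE TRACE}}

\begin{prop}\label{vanish}
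Let $\Psi_n$ be normalized bound states of $H_{\gamma_n}$ with energies $E_n$, where $\gamma_n\ne0$, $\gamma_n\to0$ and $E_n\to E$. Assume that $\Psi_n$ converges weakly to a finite linear combination $\Psi_0$ of products of eigenfunctions of $h$ with total energy $E$. Then $\Psi_0=0$.
\end{prop}

\begin{proof}
Let $u,w$ be wave packets with real profiles $\chi_1,\chi_2$, supported in $(1,\infty)$ and $(-\infty,-1)$ respectively. We use the notation of Section \ref{secST}. Define $\psi_n(t)\in\hh^{\otimes(N-2)}$ by
$$(\theta,\psi_n(t))=(\Phi(t)\otimes\theta,\Psi_n).$$
This is a $C^1$ function of $t$. It tends to $0$ in norm as $|t|\to\infty$, because $\Phi(t)\to0$ weakly and contraction with $\Psi_n$ is a Hilbert--Schmidt map.

By Lemma \ref{partial} with $p=2$ and $\mathcal K=\CC$, the function $\psi_n(t)$ is admissible for $H'$, and
\begin{equation}\label{evol}
i\psi_n'=(H'-E_n)\psi_n+\gamma_nS(t)\Psi_n .
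\end{equation}
By Lemma \ref{green}, $(\psi_n,H'\psi_n)$ is real. Hence $|\frac d{dt}\|\psi_n\|^2|\le2|\gamma_n|\,\|S(t)\Psi_n\|\,\|\psi_n\|$. We integrate from $\pm\infty$ and use Proposition \ref{spacetime}:
\begin{equation}\label{small}
\|\psi_n(t)\|\le C|\gamma_n|(1+|t|)^{-1/3}.
\end{equation}

Let $\theta$ be a product of $N-2$ eigenfunctions of $h$, with total energy $E''$. (If $N=2$, take $\theta=1$ and $E''=0$.) Then $H'\theta=E''\theta+\gamma_nW''\theta$, where $W''$ is the interaction of the last $N-2$ electrons and $W''\theta\in L^2$. Pair \eqref{evol} with $\theta$, multiply by $\exp(-it(E_n-E''))$, integrate over $[-T,T]$ and divide by $\gamma_n$. By \eqref{small},
$$\Big|\int_{-T}^T\exp(-it(E_n-E''))\,(\theta,S(t)\Psi_n)\,dt\Big|\le CT^{-1/3}+CT|\gamma_n| .$$
Let $n\to\infty$ and then $T\to\infty$. With $E'=E-E''$ we obtain
\begin{equation}\label{zero}
\int_\RR\exp(-itE')\,(W'(\Phi(t)\otimes\theta),\Psi_0)\,dt=0 .
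\end{equation}

The packets $u(t),w(t)$ are orthogonal to all eigenfunctions of $h$, so only the term $W_{12}$ of $W'$ contributes to \eqref{zero}. Let $\Psi_0^\theta\in\hh\otimes\hh$ be the contraction of $\Psi_0$ with $\theta$. It is a finite combination of products of eigenfunctions with total energy $E'$. The scalar product in \eqref{zero} equals
$$\iint\exp(it(\lambda+\mu))\,\chi_1(\lambda)\chi_2(\mu)\,(u_\lambda\otimes w_\mu,W_{12}\Psi_0^\theta)\,d\lambda\,d\mu ,$$
and its amplitude is smooth by Claim \ref{growth}(2). Fourier inversion turns \eqref{zero} into
$$\int\chi_1(\lambda)\chi_2(E'-\lambda)\,(u_\lambda\otimes w_{E'-\lambda},W_{12}\Psi_0^\theta)\,d\lambda=0 .$$
The profiles and the partial waves are arbitrary, so Theorem \ref{golden} gives $\Psi_0^\theta=0$. This holds for every $\theta$, and therefore $\Psi_0=0$.
\end{proof}

\subsection{\textbf{CONTINUUM DISSOLUTION}}

\begin{thm}\label{main}
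Let $N\ge2$ and $0<Z<\sqrt3/2$, and let $I\subset(N-2,\infty)\setminus\TT$ be compact. There is $\gamma_0>0$ such that, for $0<|\gamma|<\gamma_0$, the operator $H_\gamma$ has no bound state with energy in $I$.
\end{thm}

\begin{proof}
Otherwise there are normalized bound states $\Psi_n$ with $\gamma_n\ne0$, $\gamma_n\to0$ and $E_n\to E\in I$. By Proposition \ref{compact}, a subsequence converges to a unit vector $\Psi_0$ of the form required in Proposition \ref{vanish}. That proposition gives $\Psi_0=0$, a contradiction.
\end{proof}

\begin{rem}
Since $e_1>\max(\frac12,1-Z^2)$, every level exceeds $N-2$ if $N\le4$ or $NZ^2\le2$. In these cases the theorem applies to a neighborhood of the ground state level, of each excited level below the ionization energy, and of each higher level that is not a threshold.
\end{rem}

For two electrons we can dispense with the condition of finite potential energy. By a \emph{realization} of $H_\gamma$ we mean a self-adjoint extension of its restriction to antisymmetric functions in $C_0^\infty(\RR^6\setminus\mathcal C)$. Realizations exist, since this restriction commutes with the conjugation given by time reversal.

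\begin{thm}\label{two}
Let $N=2$ and $0<Z<\sqrt3/2$.
\begin{enumerate}
\item Let $\gamma_n\ne0$, $\gamma_n\to0$, and let $\Psi_n$ be normalized eigenvectors of arbitrary realizations of $H_{\gamma_n}$, with bounded eigenvalues. Then $\Psi_n\to0$ weakly. In particular, no eigenfunction of $H_0$ is a limit of such eigenvectors.
\item Let $I\subset(0,\infty)\setminus\TT$ be compact. There is $\gamma_0>0$ such that, for $0<|\gamma|<\gamma_0$, no realization with a dilation invariant domain has an eigenvalue in $I$. This applies to the closure of $H_\gamma$ whenever that closure is self-adjoint.
\end{enumerate}
\end{thm}

\begin{proof}
The condition $d^{-1/2}\Psi\in L^2$ was used in two ways. First, it allowed us to apply Lemma \ref{green} to $H'$. For $N=2$ the operator $H'$ is $0$ or $h$. As $h$ is essentially self-adjoint on $C_0^\infty(\RR^3\setminus\{0\})$, it is symmetric on its maximal domain, and the condition is not needed. So Lemma \ref{transfer} and Proposition \ref{vanish} hold for all antisymmetric $L^2$ solutions.

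Second, it was used in Lemma \ref{virial}, whose proof needs only that $H_\gamma$ be symmetric on a space containing all dilates of $\Psi$. A dilation invariant domain is such a space. The proof of Theorem \ref{main} now gives (2).

For (1), pass to a subsequence along which $\Psi_n\to\Psi_0$ weakly and the eigenvalues tend to $E$. By \eqref{weak}, $((H_0-E)\Phi,\Psi_0)=0$ for all $\Phi$ in the core $\HH$ of $H_0$. So $\Psi_0$ lies in $\ker(H_0-E)$, which is spanned by the products of eigenfunctions with $e_i+e_j=E$. There are finitely many such pairs, since the $e_i$ accumulate only at $1$ and are all less than $1$. Proposition \ref{vanish} gives $\Psi_0=0$.
\end{proof}

\end{document}
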